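# A short proof of the Neiman-zade–Shkalikov theorem on elliptic operators with distributional coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neiman-zade and Shkalikov proved that a strongly elliptic operator on $\mathbb R^n$ with lower-order coefficients in suitable negative Sobolev spaces is m-sectorial. They also proved that it is the norm resolvent limit of its regularizations, with convergence of spectra. We give a short proof of the whole theorem, including the endpoint exponents. One application of Hölder's inequality replaces the three multiplier lemmas of the original proof. Convergence of spectra follows from Gram–Schmidt orthogonalization and Cauchy's formula.

## 1. The theorem and earlier work

### 1.1. Statement

All function spaces are over $\mathbb R^n$, and $D^\alpha=i^{|\alpha|}\partial^\alpha$. We write $\|\cdot\|_s$ for the norm of $H^s=H^s_2$, and $\|\cdot\|$ for the $L^2$ norm or an operator norm. The symbol $(\cdot,\cdot)$ denotes the $L^2$ inner product and its extension to $H^{-m}\times H^m$.

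For an integer $l\ge0$ and $1<p<\infty$, the Sobolev space $H_p^{-l}$ is the dual of $W^{l,p'}$, where $1/p+1/p'=1$. This agrees with the Bessel potential definition up to equivalence of norms [St, Ch. V, §3]. Test functions are dense in $H_p^{-l}$.

Fix an integer $m\ge1$. The expression $\sum_{|\alpha|,|\beta|\le m}D^\alpha c_{\alpha\beta}D^\beta$ has the sesquilinear form
$$
a(u,v)=\sum_{|\alpha|,|\beta|\le m}\big\langle c_{\alpha\beta},\,D^\beta u\,\overline{D^\alpha v}\big\rangle,\qquad u,v\in C_c^\infty .
$$
Let $a_0$ be its principal part, the sum over $|\alpha|=|\beta|=m$. There are two hypotheses.

**(G)** The principal coefficients lie in $L^\infty$, and Gårding's inequality holds with some $\delta>0$:
$$
\operatorname{Re}a_0(u,u)\ge\delta\|u\|_m^2-C\|u\|^2 .
$$

**(S)** For $|\alpha|+|\beta|<2m$, put $k=m-\min(|\alpha|,|\beta|)$ and $l=m-\max(|\alpha|,|\beta|)$. Then $c_{\alpha\beta}\in H_p^{-l}$, where $p=p_{\alpha\beta}$ satisfies
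$$
\max\{2,n/k\}\le p<\infty,\qquad (k,p)\ne(n/2,\,2). \tag{1}
$$

A bounded form $a$ on $H^m$ defines an operator $A:H^m\to H^{-m}$ by $(Au,v)=a(u,v)$. The *associated operator* in $L^2$ is the restriction of $A$ to $\{u\in H^m:Au\in L^2\}$. Let $L_0$ be the operator associated with $a_0$.

**Theorem** (Neiman-zade and Shkalikov [NS]). *Assume (G) and (S).*

**(a)** *The form $a$ extends to a bounded form on $H^m$, which is closed and sectorial in $L^2$. The associated operator $L$ is m-sectorial.*

*For $j\ge1$, let $L_j$ have the same principal part and lower-order coefficients $c^j_{\alpha\beta}$, smooth or not, such that*
$$
\varepsilon_j:=\sum_{|\alpha|+|\beta|<2m}\|c^j_{\alpha\beta}-c_{\alpha\beta}\|_{H_p^{-l}}\longrightarrow0 .
$$

**(b)** *The operators $L_j$ converge to $L$ in the norm resolvent sense, and the spectra converge from above. More precisely, if $K\subset\rho(L)$ is compact, then for all large $j$ we have $K\subset\rho(L_j)$ and*
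$$
\sup_{z\in K}\|(L_j-z)^{-1}-(L-z)^{-1}\|\le C_K\,\varepsilon_j .
$$

**(c)** *If $L_0$ is symmetric, the spectra also converge from below: $\operatorname{dist}(\lambda,\sigma(L_j))\to0$ for every $\lambda\in\sigma(L)$.*

This is the final theorem of the arXiv version of [NS], which its authors call their main result. Two points in their wording need comment.

* They state the theorem for uniformly strongly elliptic principal parts with continuous coefficients. Their introduction specifies that only boundedness and the estimate $\operatorname{Re}a_0(u,u)\ge\delta\|\nabla^mu\|^2$ are used, and it postulates that estimate. Hypothesis (G) is weaker than this standing assumption.
* Their sentence on endpoint values of $p$ interchanges $\alpha$ and $\beta$. Condition (1) is the one supplied by their lemmas.

Section 5 shows that the theorem is false if Gårding's inequality is dropped or the excluded endpoint is admitted.

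### 1.2. Earlier proofs

The proof in [NS] embeds $H_p^{-l}$ in the space of multipliers from $H^k$ to $H^{-l}$, treating three cases separately. The endpoint case adapts an argument of Bak and Shkalikov [BaS]. An abstract theorem on generalized sums of operators then completes the proof.

Belyaev and Shkalikov later extended the multiplier theory [BS1] and proved that the exponent $n/k$ is sharp [BS2], quoting the embedding from [NS]. The embedding also belongs to the general theory of products in Sobolev spaces, which uses Littlewood–Paley decompositions [RS, Ch. 4] or interpolation [BH]. I know of no later simplification of the proof of the theorem.

### 1.3. What is new

The contribution is the proof in Sections 2–4. It rests on two observations.

1. The theorem involves only integer $k$ and $l$. For these, the single family of exponents $1/q_s=1/2-s/(kp)$ handles the whole range (1).
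2. In (c), the resolvent has compact imaginary part. Orthogonalizing its eigenvectors then gives the required discreteness directly, without essential spectra or analytic Fredholm theory.

| Step | In [NS] | Here |
|---|---|---|
| $k>n/2$ | algebra property, duality, interpolation | Lemma 1 |
| $k\le n/2$, $p>n/k$ | multilinear interpolation | the same lemma |
| $k<n/2$, $p=n/k$ | fractional product estimates adapted from [BaS] | the same lemma |
| Operator and resolvents | representation theorems, square root of the real part | Lax–Milgram |
| Spectra from below | stated by analogy with the self-adjoint case | proved in Lemma 3 |

The multiplier lemmas of [NS] also cover fractional indices, which the theorem does not need and which we do not treat.

The individual techniques are classical. Combining the Leibniz rule with the Hölder and Sobolev inequalities is the usual way to show that Sobolev spaces are algebras [AF, Ch. 4]. Viewing the perturbation as a bounded map from the form domain to its dual is the approach of [NS]; see also [Bo]. Orthogonalizing eigenvectors is Schur's device, familiar from [GK]. The stability of isolated parts of the spectrum goes back to Newburgh [Ne].

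### 1.4. Standard facts used

* **Sobolev embedding.** $H^s\subset L^q$ continuously if $2\le q<\infty$ and $\frac12-\frac1q\le\frac sn$, or if $q=\infty$ and $s>n/2$.
* **Rellich's theorem.** Multiplication by a test function is compact from $H^1$ to $L^2$.
* **Lax–Milgram lemma.** A bounded $B:H^m\to H^{-m}$ with $\operatorname{Re}(Bu,u)\ge\kappa\|u\|_m^2$, $\kappa>0$, is invertible, and $\|B^{-1}\|\le1/\kappa$.
* **Fredholm alternative.** An injective compact perturbation of an invertible operator is invertible.

We also use the following consequence of Plancherel's theorem: for every $\varepsilon>0$,
$$
\|u\|_m\|u\|_{m-1}\le\varepsilon\|u\|_m^2+C_\varepsilon\|u\|^2. \tag{2}
$$
The adjoint of $B:H^m\to H^{-m}$ acts between the same spaces and is defined by $(B^*u,v)=\overline{(Bv,u)}$.

## 2. The lower-order terms

**Lemma 1.** *Let $0\le l\le k$ be integers with $k\ge1$, and let $p$ satisfy (1). Then*
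$$
\|fg\|_{W^{l,p'}}\le C\|f\|_k\|g\|_l,\qquad f,g\in C_c^\infty .
$$

*Proof.* For $s=0,\dots,k$ define $q_s$ by
$$
\frac1{q_s}=\frac12-\frac{s}{kp}.
$$
Since $p\ge2$, we have $2\le q_s\le\infty$. Since $kp\ge n$, we have $\frac12-\frac1{q_s}\le\frac sn$. The value $q_s=\infty$ occurs only when $s=k$ and $p=2$, and then (1) gives $k>n/2$. Hence $H^s\subset L^{q_s}$ for each $s$.

By the Leibniz rule it suffices to estimate $\partial^\gamma f\,\partial^\eta g$ for $|\gamma|+|\eta|\le l$. Put $s=|\gamma|$. Since $1/q_{k-s}+1/q_s=1/p'$, Hölder's inequality gives
$$
\|\partial^\gamma f\,\partial^\eta g\|_{L^{p'}}
\le\|\partial^\gamma f\|_{L^{q_{k-s}}}\|\partial^\eta g\|_{L^{q_s}}
\le C\|\partial^\gamma f\|_{k-s}\|\partial^\eta g\|_s
\le C\|f\|_k\|g\|_l .\qquad\square
$$

**Lemma 2.** *Under (S), the form $a-a_0$ defines a compact operator $Q:H^m\to H^{-m}$ with*
$$
\|Q\|\le C\sum_{|\alpha|+|\beta|<2m}\|c_{\alpha\beta}\|_{H_p^{-l}}. \tag{3}
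$$
*Moreover, for every $\varepsilon>0$,*
$$
|(Qu,u)|\le\varepsilon\|u\|_m^2+C_\varepsilon\|u\|^2. \tag{4}
$$

*Proof.* One of $D^\alpha$, $D^\beta$ maps $H^m$ to $H^k$, and the other maps $H^m$ to $H^l$. Lemma 1 therefore gives
$$
\|D^\beta u\,\overline{D^\alpha v}\|_{W^{l,p'}}\le C\|u\|_m\|v\|_m,
$$
and (3) follows by duality.

Compactness and property (4) are preserved by finite sums, adjoints and norm limits. By (3) and density, it is thus enough to consider $Q=D^\alpha cD^\beta$ with $c\in C_c^\infty$ and $|\beta|<m$. In that case $cD^\beta:H^m\to L^2$ is compact by Rellich's theorem, so $Q$ is compact. Also $|(Qu,u)|\le C\|u\|_{m-1}\|u\|_m$, so (2) gives (4). $\square$

## 3. Proof of (a) and (b)

Let $P:H^m\to H^{-m}$ be the operator of $a_0$. The operators of the full forms are $A=P+Q$ and $A_j=P+Q_j$. By Lemma 2, $Q$ and $Q_j$ are compact and $\|Q_j-Q\|\le C\varepsilon_j$.

Adding a real constant to $P$ translates all the operators and affects none of the assertions. By (G) and (4), we may therefore assume that
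$$
\operatorname{Re}(Au,u)\ge\tfrac\delta2\|u\|_m^2 . \tag{5}
$$

**Proof of (a).** Choose $\theta\in(0,\pi/2)$ so small that $\operatorname{Re}\big(e^{\pm i\theta}(Au,u)\big)\ge\frac\delta4\|u\|_m^2$ for both signs. For $u\ne0$, the value $a(u,u)$ then lies in the sector
$$
\Sigma=\{z:\operatorname{Re}(e^{i\theta}z)>0,\ \operatorname{Re}(e^{-i\theta}z)>0\}.
$$
So $a$ is sectorial. It is closed because $(\operatorname{Re}a(u,u))^{1/2}$ is equivalent to $\|u\|_m$.

If $z\notin\Sigma$, the Lax–Milgram lemma applies to one of the operators $e^{\pm i\theta}(A-z)$. Hence $A-z$ is invertible, and the restriction of its inverse to $L^2$ is a bounded inverse of $L-z$. Finally, $\mathcal D(L)=A^{-1}L^2$ is dense in $H^m$, because $L^2$ is dense in $H^{-m}$. Thus $L$ is m-sectorial. $\square$

**Proof of (b).** For large $j$, the operator $A_j$ satisfies (5) with $\delta/4$ in place of $\delta/2$, so $\|A_j^{-1}\|\le4/\delta$. The bounded operators $R=L^{-1}$ and $R_j=L_j^{-1}$ on $L^2$ satisfy
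$$
R_j-R=A_j^{-1}(Q-Q_j)A^{-1}\big|_{L^2}. \tag{6}
$$
In particular, $\|R_j-R\|\le C\varepsilon_j$.

Put $T(z)=I-zR$ and $T_j(z)=I-zR_j$. Since $L-z=T(z)L$, we have $z\in\rho(L)$ exactly when $T(z)$ is invertible, and then $(L-z)^{-1}=RT(z)^{-1}$. The same holds for $L_j$.

On a compact set $K\subset\rho(L)$, the inverses $T(z)^{-1}$ are uniformly bounded and $T_j(z)-T(z)=O(\varepsilon_j)$. By the Neumann series, $T_j(z)$ is invertible for large $j$, and $T_j(z)^{-1}-T(z)^{-1}=O(\varepsilon_j)$ uniformly on $K$. This proves (b). $\square$

## 4. Proof of (c)

**Lemma 3.** *Let $R_j\to R$ in operator norm on a Hilbert space, with $R-R^*$ and all $R_j-R$ compact. Suppose that every $T_j(z)=I-zR_j$ is invertible throughout a fixed closed disc $\Delta$ with centre $\lambda$ and positive radius. Then $T(\lambda)=I-\lambda R$ is invertible.*

*Proof.* We first show that $T(z)$ is invertible for all but finitely many $z\in\Delta$. Otherwise there are distinct points $z_\nu\in\Delta$, converging to some $z\in\Delta$, at which it is not invertible. Since $T(z_\nu)-T_1(z_\nu)$ is compact, the Fredholm alternative gives vectors $u_\nu\ne0$ with $T(z_\nu)u_\nu=0$.

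The $u_\nu$ are eigenvectors of $R$ for distinct eigenvalues, so they are linearly independent. Let $(e_\nu)$ be their Gram–Schmidt orthonormalization, and put $w_\nu=T(z_\nu)e_\nu$. Both $w_\nu$ and $Rw_\nu$ lie in the span of $u_1,\dots,u_{\nu-1}$, so both are orthogonal to $e_\nu$. Therefore
$$
\|w_\nu\|^2=(e_\nu-z_\nu Re_\nu,\,w_\nu)=z_\nu\big((R^*-R)e_\nu,\,w_\nu\big).
$$
A compact operator maps an orthonormal sequence to a sequence tending to zero. Hence $\|w_\nu\|\le|z_\nu|\,\|(R^*-R)e_\nu\|\to0$, and
$$
T_1(z)e_\nu=w_\nu+(z_\nu-z)Re_\nu+z(R-R_1)e_\nu\longrightarrow0 .
$$
This contradicts the invertibility of $T_1(z)$.

We can thus choose a circle in $\Delta$, centred at $\lambda$, on which $T$ is invertible. By the Neumann series there is an $M$ such that $\|T_j(z)^{-1}\|\le M$ on this circle for all large $j$. The function $T_j(z)^{-1}$ is holomorphic on $\Delta$, so Cauchy's formula gives $\|T_j(\lambda)^{-1}\|\le M$. For large $j$ we also have $\|T(\lambda)-T_j(\lambda)\|<1/M$. Hence $T(\lambda)$ is invertible. $\square$

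Now suppose that $L_0$ is symmetric. Its domain is dense in $H^m$, by the proof of (a) with $Q=0$, so $P=P^*$. Therefore
$$
R-R^*=A^{-1}(Q^*-Q)(A^*)^{-1}\big|_{L^2}
$$
is compact. By (6), so is $R_j-R$.

If $\operatorname{dist}(\lambda,\sigma(L_j))\not\to0$, then a fixed closed disc about $\lambda$ lies in $\rho(L_j)$ along a subsequence. Lemma 3, applied to that subsequence, gives $\lambda\in\rho(L)$. This proves (c) and completes the proof of the theorem. $\square$

**Remark.** Apart from the explicit rate, Sections 3 and 4 use only (G), boundedness of $Q$ and $Q_j$, estimate (4), and $\|Q_j-Q\|\to0$. Part (c) also uses compactness of $Q$ and $Q_j$. These sections therefore also prove the penultimate theorem of [NS], in which the coefficients are assumed to be multipliers of relative bound zero and are approximated by test functions.

## 5. The hypotheses

This section justifies the two comments in §1.1. It is not used in the proof above.

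Recall that uniform strong ellipticity means that, for some $\delta_0>0$,
$$
\operatorname{Re}\sum_{|\alpha|=|\beta|=m}c_{\alpha\beta}(x)\,\xi^{\alpha+\beta}\ge\delta_0|\xi|^{2m},\qquad x,\xi\in\mathbb R^n. \tag{7}
$$

### 5.1. Bounded, uniformly continuous coefficients satisfying (7) satisfy (G)

This is Gårding's classical theorem; we recall a proof. Put $|w|_m^2=\sum_{|\alpha|=m}\|D^\alpha w\|^2$. By Plancherel's theorem, the principal form with coefficients frozen at any point has real part at least $2\kappa|w|_m^2$, for a fixed $\kappa>0$. By uniform continuity there is an $r>0$ such that
$$
\operatorname{Re}a_0(w,w)\ge\kappa|w|_m^2
$$
whenever $w$ is supported in a ball of radius $r$.

Take a real $\chi\in C_c^\infty(B(0,r))$ with $\|\chi\|=1$. Apply the inequality to $w=\chi(\cdot-y)u$ and integrate over $y\in\mathbb R^n$. The terms in which no derivative falls on $\chi$ give $\operatorname{Re}a_0(u,u)$ and $\kappa|u|_m^2$. All other terms are $O(\|u\|_m\|u\|_{m-1})$. Now (2) gives (G).

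### 5.2. Bounded continuous coefficients satisfying (7) are not enough

The following example is in the spirit of Zhang's counterexample for systems with $L^\infty$ coefficients [Zh]. Let $n=2$ and $m=1$. For a real function $b$, consider the symmetric form with
$$
a_0(u,u)=\int\big(|\nabla u|^2+b\,J(u)\big)\,dx,\qquad
J(u)=i\big(\partial_2u\,\overline{\partial_1u}-\partial_1u\,\overline{\partial_2u}\big).
$$
Its symbol is $|\xi|^2$ for every $b$, so (7) holds.

Choose $\varphi\in C_c^\infty(B(0,1))$ equal to $x_1+ix_2$ near $0$. Then $J(\varphi)$ is real and not identically zero. Choose $t>0$ so that $b_1=-tJ(\varphi)$ satisfies
$$
\int\big(|\nabla\varphi|^2+b_1J(\varphi)\big)\,dx=-1.
$$
With $y_\nu=(3\nu,0)$, set
$$
b(x)=\sum_{\nu\ge1}b_1\big(\nu(x-y_\nu)\big),\qquad u_\nu(x)=\varphi\big(\nu(x-y_\nu)\big).
$$
The summands have disjoint supports escaping to infinity, so $b$ is smooth and bounded. By scaling, $a_0(u_\nu,u_\nu)=-1$, while $\|u_\nu\|\to0$. Thus $a_0$ is not bounded below, and the differential operator on $C_c^\infty$ has no sectorial extension.

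### 5.3. The endpoint $(k,p)=(n/2,2)$ must be excluded

By taking adjoints we may assume $|\alpha|\ge|\beta|$, so that $m-|\beta|=n/2$ and $l=m-|\alpha|$. Suppose that the form of $(-\Delta)^m+D^\alpha cD^\beta$ on $C_c^\infty$ were sectorial for every $c\in H^{-l}$. Applying the lower bound for the real part to $\pm c$ and $\pm ic$, and then polarizing, we would get
$$
|\langle c,D^\beta u\,\overline{D^\alpha v}\rangle|\le C_c\|u\|_m\|v\|_m .
$$
The uniform boundedness principle would then give
$$
\|D^\beta u\,\overline{D^\alpha v}\|_l\le C\|u\|_m\|v\|_m .
$$

Take $v=t^{-m}e^{it(x_1+\dots+x_n)}\varphi$ with $\varphi\in C_c^\infty$, and let $t\to\infty$. The result is $\|\varphi D^\beta u\|\le C\|u\|_m\|\varphi\|$ for all $\varphi$. Hence $|D^\beta u(0)|\le C\|u\|_m$. By Plancherel's theorem this requires
$$
\int\xi^{2\beta}(1+|\xi|^2)^{-m}\,d\xi<\infty .
$$
But the integral diverges, since $2m-2|\beta|=n$. So (a) fails for some $c\in H^{-l}$.
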